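# Generic automorphisms of unstable theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikyo conjectured that the models of an unstable theory, expanded by an automorphism, never have a model companion. Pillay conjectured the same for all theories with the finite cover property. We disprove both conjectures. Infinite symplectic spaces over a finite field admit generic automorphisms, and in fact generic actions of every group. This follows from a companion theorem for a class of theories closed under combination over non-disjoint signatures. The companions are explicitly axiomatized and simple. A second construction gives a theory with generic automorphisms that has the $n$-independence property for every $n$.

## 1. Introduction

Calvanese, Ghilardi, Gianola, Montali and Rivkin [CGGMR] study *covers*, that is, uniform quantifier-free interpolants. A universal theory has covers exactly when it has a model completion [CGGMR, Theorem 1]. They prove that covers transfer to unions of convex, stably infinite, equality interpolating theories over disjoint signatures, and they propose the non-disjoint case as a problem. For model companions, the disjoint case goes back to Winkler [W]. Kruckman, Tran and Walsberg [KTW] give sufficient conditions in the non-disjoint case, chiefly over o-minimal or $\aleph_0$-stable shared theories.

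A central instance of the non-disjoint problem is that of generic automorphisms. For a model complete theory $T$, let $T_\sigma$ be the theory of models of $T$ with an automorphism $\sigma$. Its model companion, if there is one, is called $TA$. To see this as a combination problem, take two sorts carrying models of $T$, and let each of two theories add an isomorphism between them (see [KTW]).

**Previous results.** $TA$ exists for algebraically closed fields [M, CH]. For stable $T$, Baldwin and Shelah [BS] characterized its existence, and Chatzidakis and Pillay [CP] proved that its completions are simple. For unstable $T$ the known results are negative. $TA$ does not exist if:

- $T$ is unstable and lacks the independence property (Kikyo [K1]);
- $T$ is unstable and $T_\sigma$ has amalgamation, as for the random graph [K1];
- $T$ has the strict order property (Kikyo and Shelah [KS]);
- $T$ is an unstable expansion of a stable theory by a generic predicate (Kikyo [K2]);
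- $T$ is ACFA or the theory of pseudofinite fields (Hrushovski, reported in [KS]), or one of the theories of PAC fields recently treated by Beyarslan and Kowalski [BK].

Positive results in unstable settings, such as [LP], restrict the automorphisms allowed. The following conjectures have guided this work.

**Conjecture (Kikyo [K2]).** If $T$ is unstable, then $TA$ does not exist.

**Conjecture (Pillay; see [KS]).** If $T$ has the finite cover property, then $TA$ does not exist.

The second implies the first, since unstable theories have the finite cover property. We show that both are false.

**New results.** Fix a finite field $k$. Let $\mathrm{Sp}$ be the theory of infinite $k$-vector spaces with a nondegenerate alternating bilinear form. It is well known to be complete, $\aleph_0$-categorical and unstable, and to eliminate quantifiers.

**Theorem A.** *$TA$ exists for $T=\mathrm{Sp}$. More generally, for every group $G$, the theory of models of $\mathrm{Sp}$ with an action of $G$ by automorphisms has a model companion. The companion is complete and simple. It is decidable if $G=\mathbb Z^d$ and $|k|$ is odd.*

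By contrast, fields with two commuting automorphisms have no model companion (Hrushovski; see [BK]). Pure $k$-vector spaces with a $G$-action have one only when $k[G]$ is coherent [ES].

Theorem A is a case of a combination theorem. A *$\ast$-algebra* is a nonzero associative unital $k$-algebra $R$ with a $k$-linear involution $r\mapsto r^*$ satisfying $(rs)^*=s^*r^*$. An *$R$-space* is a left $R$-module $V$ with an alternating $k$-bilinear form $V\times V\to k$, possibly degenerate, such that
$$\langle rv,w\rangle=\langle v,r^*w\rangle .$$
We use the language of $R$-modules with a binary predicate "$\langle x,y\rangle=\lambda$" for each $\lambda\in k$. Let $S_R$ be the universal theory of $R$-spaces.

**Theorem B.** *Let $R$ be any $\ast$-algebra.*

1. *$S_R$ has a model companion $T_R$. It is complete and simple, and has the independence property.*
2. *For every group $G$, the theory of models of $T_R$ with a $G$-action has the model companion $T_{R[G]}$.*
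3. *Let $R_1,R_2$ have a common $\ast$-subalgebra $R_0$, and let their languages share exactly the language of $R_0$-spaces. If $T_{R_1}\cup T_{R_2}$ is consistent, it has the model companion $T_{R_1\ast_{R_0}R_2}$. It is always consistent when $R_0=k$.*
4. *$S_R$ has covers if and only if $R$ is von Neumann regular.*

Thus every $T_R$ is a counterexample to both conjectures. Nor can the conjectures be repaired by replacing instability with a higher-arity independence property.

**Theorem C.** *There is a complete, model complete, many-sorted theory $T$ which has $\mathrm{IP}_n$ for every $n\ge1$ and for which $TA$ exists.*

**The idea.** A $\sigma$-fixed point cannot distinguish $a$ from $\sigma^n a$. In the random graph this obstruction has no witness of size bounded independently of $n$, and compactness rules out a model companion. In a symplectic space it has a witness consisting of one element:
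$$\sigma^n a-a=(\sigma-1)(a+\sigma a+\dots+\sigma^{n-1}a).$$
We show that every obstruction has a bounded witness. As in the Cover-by-Extensions Lemma of [CGGMR], we ask when a formula is solvable in an extension. The witnesses are algebraic versions of the Fredholm alternative and of Lagrange multipliers.

## 2. A theorem of the alternative

Let $V$ be an $R$-space. An *extension* of $V$ is an $R$-space containing it as a substructure.

Make $V^\vee=\operatorname{Hom}_k(V,k)$ a left module by $(r\xi)(v)=\xi(r^*v)$. The usual doubling construction
$$V^\#=V\oplus V^\vee,\qquad \langle v+\xi,v'+\xi'\rangle=\langle v,v'\rangle+\xi'(v)-\xi(v')$$
gives a nondegenerate extension of $V$.

Elements of $V^n$ are columns, and $\langle v,w\rangle=\sum_j\langle v_j,w_j\rangle$. For a matrix $P$ over $R$, let $P^*$ be its conjugate transpose. Then $\langle Pv,w\rangle=\langle v,P^*w\rangle$.

A *system* $\Sigma$ consists of a matrix $P\in R^{l\times n}$, together with rows $u_i,u_i'\in R^{1\times n}$ and scalars $\lambda_i\in k$ for $1\le i\le m$. It determines a formula in an $n$-tuple of unknowns $e$ and parameters $a=(x,y,y')$:
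$$\varphi_\Sigma(e;a):\qquad Pe=x\ \wedge\ \bigwedge_{i=1}^m\langle y_i+u_ie,\ y_i'+u_i'e\rangle=\lambda_i .$$

For $\mu\in k^m$ put
$$\begin{aligned}
q_\mu(f)&=\sum_i\mu_i\big(\langle y_i+u_if,\ y_i'+u_i'f\rangle-\lambda_i\big),\\
\nabla_\mu(f)&=\sum_i\mu_i\big(u_i^*(y_i'+u_i'f)-(u_i')^*(y_i+u_if)\big)\in V^n,\\
h_\mu(g)&=\sum_i\mu_i\langle u_ig,u_i'g\rangle .
\end{aligned}$$
These expressions are linear in $\mu$. Expanding gives
$$q_\mu(f+g)=q_\mu(f)+\langle g,\nabla_\mu(f)\rangle+h_\mu(g).\tag{1}$$

Call $\mu$ *null* if $Pg=0$ implies $h_\mu(g)=0$ in every $R$-space. The set of null vectors is finite. It depends only on $\Sigma$, and not on $V$ or $a$.

**Lemma 2.1.** *Let $a=(x,y,y')$ be parameters in an $R$-space $V$.*

*(i) If $x\notin PV^n$, there is $w\in(V^\#)^l$ with $P^*w=0$ and $\langle x,w\rangle=1$.*

*(ii) Suppose $f\in V^n$ and $Pf=x$. Then $\varphi_\Sigma(e;a)$ has a solution in some extension of $V$ if and only if $q_\mu(f)=0$ for every null $\mu$ with $\nabla_\mu(f)\in P^*V^l$.*

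*Proof.* (i) Choose a $k$-linear functional $w$ on $V^l$ that vanishes on $PV^n$ and sends $x$ to $1$. Regard it as an element of $(V^\vee)^l$. Then $\langle x,w\rangle=1$. Also $P^*w\in(V^\vee)^n$ is the functional $v\mapsto w(Pv)$, which is zero.

(ii) Suppose $e$ is a solution in an extension, $\mu$ is null, and $\nabla_\mu(f)=P^*w$. Then $g=e-f$ satisfies $Pg=0$, so (1) gives
$$0=q_\mu(e)=q_\mu(f)+\langle Pg,w\rangle+h_\mu(g)=q_\mu(f).$$

For the converse, let $Q=R^{1\times n}/R^{1\times l}P$, and let $g\in Q^n$ be the column of standard generators. The class of a row $u$ is $ug$, and $Pg=0$. Every solution of $Pz=0$ in any module is the image of $g$ under a homomorphism from $Q$.

Let $\mathcal B$ be the vector space of forms making $Q$ an $R$-space. Let $\mathcal G$ be the space of $k$-linear functionals on $V^n$ that vanish on $P^*V^l$. For $(\gamma,\beta)\in\mathcal G\times\mathcal B$, define a form on $V\oplus Q$ by
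$$\langle v+ug,\ v'+u'g\rangle=\langle v,v'\rangle+\gamma(u^*v')-\gamma((u')^*v)+\beta(ug,u'g).$$
This is well defined, since $u=\rho P$ implies $u^*v=P^*(\rho^*v)\in P^*V^l$. It is alternating, and the adjointness law follows from $(ru)^*=u^*r^*$. So it makes $V\oplus Q$ an extension of $V$.

In this extension $\langle g,z\rangle=\gamma(z)$ for $z\in V^n$. Hence
$$q_\mu(f+g)=q_\mu(f)+\gamma(\nabla_\mu(f))+h^\beta_\mu(g),\tag{2}$$
where $h_\mu^\beta$ is computed using $\beta$.

As $(\gamma,\beta)$ varies, the functionals $\mu\mapsto\gamma(\nabla_\mu(f))+h_\mu^\beta(g)$ form a subspace $L$ of $(k^m)^\vee$. A vector $\mu$ annihilates $L$ exactly when both of the following hold:

- $\gamma(\nabla_\mu(f))=0$ for all $\gamma\in\mathcal G$. This says that $\nabla_\mu(f)\in P^*V^l$.
- $h^\beta_\mu(g)=0$ for all $\beta\in\mathcal B$. This says that $\mu$ is null, because forms pull back along homomorphisms from $Q$.

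By hypothesis, the functional $\mu\mapsto-q_\mu(f)$ vanishes on the annihilator of $L$. It therefore belongs to $L$. For a corresponding pair $(\gamma,\beta)$, equation (2) gives $q_\mu(f+g)=0$ for all $\mu$. Since $P(f+g)=x$, the tuple $f+g$ is a solution. ∎

Let $\theta_\Sigma(a)$ be the existential formula
$$\exists w\,\big(P^*w=0\wedge\langle x,w\rangle=1\big)\ \vee\bigvee_{\mu\text{ null}}\exists f,w\,\big(Pf=x\wedge\nabla_\mu(f)=P^*w\wedge q_\mu(f)\ne0\big).$$
The conditions on sums of pairings are quantifier-free because $k$ is finite.

**Corollary 2.2.** *The formulas $\exists e\,\varphi_\Sigma(e;a)$ and $\theta_\Sigma(a)$ never both hold in an $R$-space. For any parameters $a$ in an $R$-space $V$, one of them holds in some extension of $V$.*

*Proof.* If $Pe=x$ and $P^*w=0$, then $\langle x,w\rangle=\langle e,P^*w\rangle=0$. So a solution excludes the first disjunct of $\theta_\Sigma$. It excludes the others by Lemma 2.1(ii). For the second assertion, apply Lemma 2.1(i) if $x\notin PV^n$, and Lemma 2.1(ii) otherwise. ∎

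## 3. The companions and their combinations

Define $T_R$ to consist of $S_R$, the nondegeneracy axiom, and the sentences
$$\forall a\,\big(\exists e\,\varphi_\Sigma(e;a)\ \vee\ \theta_\Sigma(a)\big)\qquad\text{for all systems }\Sigma.\tag{3}$$

### Proof of Theorem B(1), except simplicity

The added axioms are $\forall\exists$. Each instance over an $R$-space can be satisfied in an extension, by doubling or by Corollary 2.2. The usual chain construction therefore embeds every $R$-space in a model of $T_R$.

In nondegenerate $R$-spaces, every existential formula $\psi(z)$ is equivalent to a finite disjunction of formulas $\exists e\,\varphi_\Sigma(e;t(z))$, where $t$ is a tuple of terms. To see this, replace each inequation $s\ne0$ by $\exists w\,\langle s,w\rangle=1$, and each negated pairing condition by a finite disjunction of pairing conditions. Then pass to disjunctive normal form, and split each term into its free and quantified parts.

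By (3) and Corollary 2.2, $\neg\psi(z)$ is equivalent modulo $T_R$ to the conjunction of the corresponding formulas $\theta_\Sigma(t(z))$, which is existential. So $T_R$ is model complete by Robinson's test, and it is the model companion of $S_R$.

Any two $R$-spaces embed in their orthogonal sum. Hence $T_R$ is complete.

Finally, let $V$ be the free module on $(a_i)_{i<\omega}$ with the zero form. For each $J\subseteq\omega$ there is $b_J\in V^\vee$ such that $\langle a_i,b_J\rangle=1$ exactly when $i\in J$. Embedding $V^\#$ in a model of $T_R$ gives the independence property. ∎

Simplicity is proved in Section 4. By uniqueness of model companions, $T_k=\mathrm{Sp}$.

**Lemma 3.1.** *Let $\rho:R\to R'$ be a homomorphism of $\ast$-algebras. If some $R'$-space restricts along $\rho$ to a model of $T_R$, then every model of $T_{R'}$ does.*

*Proof.* We show that a system $\Sigma$ over $R$ and its image $\rho(\Sigma)$ have the same null vectors. A vector that is null for $\Sigma$ is null for $\rho(\Sigma)$, by restriction of scalars.

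If $\mu$ is not null for $\Sigma$, the sentence $\exists g\,(Pg=0\wedge h_\mu(g)\ne0)$ holds in some $R$-space, hence in some model of $T_R$. By completeness it holds in every model of $T_R$, and so in the restriction of an $R'$-space. Thus $\mu$ is not null for $\rho(\Sigma)$.

Consequently $\rho$ translates each axiom (3) of $T_R$ into an axiom of $T_{R'}$. ∎

### Proof of Theorem B(2) and B(3)

Give the group algebra $R[G]$ the involution $(rs)^*=r^*s^{-1}$, for $r\in R$ and $s\in G$. An $R[G]$-space is the same thing as an $R$-space with a $G$-action by automorphisms. Each scalar in $R[G]$ acts by a term in the symbols for $R$ and $G$.

A model of $T_R$ with the trivial action satisfies the hypothesis of Lemma 3.1. So every model of $T_{R[G]}$ is a model of $T_R$ with a $G$-action. Conversely, every model of $T_R$ with a $G$-action embeds in a model of the model complete theory $T_{R[G]}$. This proves (2).

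For $G=\mathbb Z$ it makes no difference whether $\sigma^{-1}$ is named, since it is definable and is preserved by all embeddings.

For (3), let $R=R_1\ast_{R_0}R_2$ be the pushout of algebras, with the induced involution. The models of $S_{R_1}\cup S_{R_2}$ are exactly the $R$-spaces. If $T_{R_1}\cup T_{R_2}$ has a model, then $R\neq0$ and Lemma 3.1 applies to both maps $R_i\to R$. So $T_R$ implies $T_{R_1}\cup T_{R_2}$, and is its model companion as before.

When $R_0=k$, both theories extend the complete theory $\mathrm{Sp}$ in their shared language. Their union is then consistent by Robinson's joint consistency theorem. ∎

### Proof of Theorem B(4)

By [CGGMR, Theorem 1], $S_R$ has covers exactly when $T_R$ eliminates quantifiers.

Suppose $R$ is von Neumann regular, that is, $r\in rRr$ for all $r$. Matrix rings over $R$ are then regular too, so each matrix $P$ has a matrix $P'$ with $PP'P=P$. Therefore $x\in PV^n$ if and only if $PP'x=x$, and $z\in P^*V^l$ if and only if $P^*(P')^*z=z$. Models of $T_R$ are existentially closed, so Lemma 2.1(ii), with $f=P'x$, gives a quantifier-free equivalent of $\exists e\,\varphi_\Sigma$.

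Conversely, suppose $r\notin rRr$. Let $V=Rr$ with the zero form, and let $x=r\in V$. The equation $re=x$ is solvable in the extension $R$, again with the zero form. But $x\notin rV$, so by Lemma 2.1(i) it is unsolvable in every extension of $V^\#$. Embed $R$ and $V^\#$ in models of $T_R$. The element $x$ has the same quantifier-free type in both models, but different types. ∎

In particular, covers do not transfer to these unions, although model companions do. For $|k|$ odd, $k[\mathbb Z/2]\cong k\times k$ is regular. The coproduct of two copies is the group algebra of the infinite dihedral group. It is not regular: if $\sigma$ has infinite order, then $\sigma-1$ is neither a zero divisor nor a unit.

### Decidability

**Proposition 3.2.** *If $|k|$ is odd and $R$ is commutative and finitely generated, then $T_R$ is decidable.*

*Proof.* Since $T_R$ is complete, it suffices to make (3) effective by deciding which $\mu$ are null. Put
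$$K_\mu=\sum_i\mu_i\big(u_i^*u_i'-(u_i')^*u_i\big),\qquad U=P^*R^{l\times n}+R^{n\times l}P\subseteq R^{n\times n}.$$
We have $2h_\mu(g)=\langle g,K_\mu g\rangle$. So $\mu$ is null if $K_\mu\in U$.

If $K_\mu\notin U$, choose a $k$-linear functional $\Phi$ on $R^{n\times n}$ with $\Phi(U)=0$ and $\Phi(K_\mu)\ne0$. Then
$$\beta(ug,u'g)=\Phi\big(u^*u'-(u')^*u\big)$$
makes the module $Q$ of Lemma 2.1 an $R$-space, and $h^\beta_\mu(g)=\Phi(K_\mu)\ne0$.

Thus $\mu$ is null exactly when $K_\mu\in U$. This asks whether a finite linear system over $R$ is solvable, which is decidable using Gröbner bases. ∎

## 4. Simplicity

We use two standard facts.

- A complete theory is simple if there is a cardinal $\kappa$ such that every type in finitely many variables over a model $B$ does not divide over some subset of $B$ of size at most $\kappa$ [TZ, §7.2].
- Call a submodule *pure* if its inclusion reflects positive primitive (pp) formulas. An $(|R|+\aleph_0)^+$-saturated module is pure-injective, and hence is a direct summand of every module in which it is pure [P].

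Put $\kappa=|R|+\aleph_0$. Let $B\prec N$ be models of $T_R$, and let $a$ be a finite tuple in $N$. Choose an elementary substructure $(A,M)\prec(N,B)$ of the pair with $a\in A$ and $|A|\le\kappa$. Thus $M=A\cap B$. We prove that $\operatorname{tp}(a/B)$ does not divide over $M$.

**Step 1: $A+B$ is pure in $N$.** Suppose $N\models\pi(c+b)$, where $\pi$ is a pp formula of modules and $c\in A$, $b\in B$ are tuples. By elementarity of the pair there is $b'\in M$ with $N\models\pi(c+b')$. Since pp formulas define subgroups, also $N\models\pi(b-b')$. These two statements hold in $A$ and in $B$ respectively. Adding them gives $A+B\models\pi(c+b)$.

**Step 2: splitting.** Let $t_i:B\to C$, for $i<\omega$, be elementary embeddings over $M$ into a model $C$, such that the sequence of enumerated sets $t_i(B)$ is $M$-indiscernible. We must show that $\bigcup_i t_i(\operatorname{tp}(a/B))$ is consistent.

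Regard $N,A,B,M,C$ and the maps $t_i$ as one structure, and pass to a $\kappa^+$-saturated elementary extension. Purity, elementarity, indiscernibility, the equality $A\cap B=M$, and the agreement of the $t_i$ on $M$ are all expressed by first-order sentences, so they persist. Consistency for the extension implies consistency for the original data.

We may therefore assume that $M$, $B$ and $A+B$ are pure-injective. This gives module decompositions
$$A=M\oplus E,\qquad N=(A+B)\oplus D=B\oplus E\oplus D,$$
and $R$-linear maps $p_i:C\to B$ with $p_it_i=\mathrm{id}_B$.

**Step 3: a common pairing with $E$.** For a module $X$, let $X\boxtimes E$ be the quotient of $X\otimes_kE$ by the relations $rx\otimes e=x\otimes r^*e$. Its linear functionals are the bilinear pairings $X\times E\to k$ satisfying the adjointness law.

The form of $N$ gives a functional $\psi$ on $B\boxtimes E$. The maps
$$H_i=t_i\boxtimes\mathrm{id}:B\boxtimes E\to C\boxtimes E$$
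are injective, because the $t_i$ have left inverses. We claim that there is a functional $\Psi$ on $C\boxtimes E$ with $\Psi H_i=\psi$ for all $i$. It suffices to prove
$$\sum_{i=0}^sH_i(\omega_i)=0\quad\Longrightarrow\quad\sum_{i=0}^s\omega_i=0.\tag{4}$$

For fixed $e_j\in E$, the vanishing of $\sum_jc_j\otimes e_j$ in $C\boxtimes E$ is witnessed by finitely many $R$-linear relations among the $c_j$ and finitely many further elements of $C$. It therefore depends only on the type of $(c_j)_j$.

By indiscernibility, the hypothesis of (4) thus gives $\sum_iH_{n_i}(\omega_i)=0$ whenever $n_0<\dots<n_s$. Subtract two such equations whose indices differ only in position $i$. This gives $H_n(\omega_i)=H_{n'}(\omega_i)$ for some $n<n'$, and hence, by indiscernibility, for all $n<n'$. Therefore $H_0(\sum_i\omega_i)=0$, and (4) follows.

**Step 4: amalgamation.** Let
$$W=C\oplus E\oplus\bigoplus_{i<\omega}D_i,$$
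where each $D_i$ is a copy of $D$. Define an alternating form on $W$ as follows:

- on $C$, use the given form;
- on each $E\oplus D_i$, use the form of $N$;
- on $C\times E$, use $\Psi$;
- for $c\in C$ and the copy $d_i$ of $d\in D$, put $\langle c,d_i\rangle=\langle p_ic,d\rangle_N$;
- make distinct $D_i$ orthogonal.

Then $W$ is an $R$-space, and each map
$$j_i:N\to W,\qquad b+e+d\mapsto t_i(b)+e+d_i,$$
is an embedding. Embed $W$ in a model of $T_R$. By model completeness, the inclusion of $C$ and all the $j_i$ become elementary.

Since $a$ lies in $M\oplus E$, the tuple $j_i(a)$ does not depend on $i$. It realizes every $t_i(\operatorname{tp}(a/B))$. Hence $T_R$ is simple. ∎

This completes the proof of Theorem B. Theorem A follows from B(2) with $R=k$, together with B(1) and Proposition 3.2 applied to $k[G]$.

## 5. Higher independence properties

A formula $\psi(x_0;x_1,\dots,x_n)$ has $\mathrm{IP}_n$ if, in some model, there are $a_{j,i}$ for $1\le j\le n$ and $i<\omega$, and $b_J$ for $J\subseteq\omega^n$, such that
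$$\psi(b_J;a_{1,i_1},\dots,a_{n,i_n})\iff(i_1,\dots,i_n)\in J.$$

To prove Theorem C, we add a generic linear functional to a graded polynomial ring. Sums of products along an orbit are then single elements, so obstructions again have bounded witnesses.

### Polynomial algebras

A *graded algebra* is a commutative algebra $A=\bigoplus_{d\ge0}A_d$ with $A_0=k$. It is *polynomial* if it is freely generated by a set of homogeneous elements of positive, possibly different, degrees. Write $\operatorname{Ind}(A)=A_+/A_+^2$. Ultraproducts are taken degree by degree. Let $p=\operatorname{char}k$.

A *Hasse derivation of degree $-\delta$* is a sequence of $k$-linear maps $\partial^j:A\to A$, with $\partial^j$ lowering degrees by $j\delta$, such that $\partial^0=\mathrm{id}$ and $\partial^j(xy)=\sum_i\partial^i(x)\partial^{j-i}(y)$.

**Fact 5.1** (Erman, Sam and Snowden [ESS, Theorem 1.2 and §2.2]). *A graded algebra $A$ is polynomial if and only if, for every homogeneous $x\in A_+$ that is not a $p$-th power, some Hasse derivation of negative degree has $\partial^1x\ne0$. In that case every homogeneous lift of a basis of $\operatorname{Ind}(A)$ freely generates $A$.*

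It follows that ultraproducts of polynomial algebras are polynomial. Indeed, if $x=[x_i]$ has degree $d$ and is not a $p$-th power, then almost no $x_i$ is one. Choose Hasse derivations with $\partial_i^1x_i\ne0$. Their degrees lie in $[-d,-1]$, so almost all have the same degree, and their ultraproduct is the required derivation.

Fix $n\ge1$ and put $s=n+1$. Let $\mathcal K$ be the class of polynomial algebras $A$ equipped with a linear functional $\ell:A_s\to k$. The language has:

- a sort $A_d$ for each $d\ge1$, with the vector space operations and the multiplications;
- predicates for the fibres of $\ell$;
- predicates $D_{d,r}(x)$, saying that $x\in A_d$ is a sum of at most $r$ products of two homogeneous elements of positive degree.

Let $\mathcal K_\sigma$ be the class of such structures with an automorphism $\sigma$.

**Lemma 5.2.** *For a graded homomorphism $A\to B$ of polynomial algebras, the following are equivalent:*

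*(a) it is injective and preserves and reflects every $D_{d,r}$;*

*(b) it induces an injection $\operatorname{Ind}(A)\to\operatorname{Ind}(B)$;*

*(c) it identifies $B$ with $A[Z]$ for a set $Z$ of homogeneous variables.*

*Moreover, $\mathcal K$ and $\mathcal K_\sigma$ are elementary classes closed under unions of chains.*

*Proof.* (a) implies (b) by the definition of $D_{d,r}$. For (b)$\Rightarrow$(c), extend a basis and use Fact 5.1. For (c)$\Rightarrow$(a), use the retraction sending $Z$ to $0$.

Both classes are closed under ultraproducts, since the $D_{d,r}$ are first-order definable. Now let $A$ be an elementary substructure of a member, or the union of a chain of members. A homogeneous lift of a basis of $\operatorname{Ind}(A)$ generates $A$, by induction on degree. Any finite part of it is linearly independent in $\operatorname{Ind}(B)$, where $B$ is the ambient algebra or a suitable member of the chain. So it is algebraically independent by Fact 5.1, and $A$ is polynomial. In both cases the $D_{d,r}$ keep their intended meaning.

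A class closed under isomorphisms, ultraproducts and elementary substructures is elementary. ∎

### Existence of the companions

Recall that an elementary class closed under unions of chains has a model companion exactly when its existentially closed (e.c.) members are closed under ultraproducts.

**Proposition 5.3.** *Both $\mathcal K_\sigma$ and $\mathcal K$ have model companions.*

*Proof.* Let $M=\prod_iM_i/\mathcal U$, where the $M_i$ are e.c. in $\mathcal K_\sigma$. Suppose $M\subseteq N\in\mathcal K_\sigma$ and $N\models\varphi(b,a)$, where $a\in M$ and $\varphi$ is a conjunction of literals. We find a solution in $M$.

After enlarging $b$, we may assume that the literals involving $\ell$ are $\ell(b_\nu)=\lambda_\nu$ for $1\le\nu\le m$.

**Step 1: a finite presentation.** We find a finite set $Y$ and a set
$$X=\{x_{\alpha,j}:1\le\alpha\le\alpha_0,\ j\in\mathbb Z\},\qquad \sigma x_{\alpha,j}=x_{\alpha,j+1},$$
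of homogeneous elements of $N$, where $\alpha_0$ is finite, such that:

- $X\cup Y$ is linearly independent in $\operatorname{Ind}(N)/\operatorname{Ind}(M)$;
- $M[X,Y]$ contains $b$ and is closed under $\sigma^{\pm1}$.

We show by induction on $d$ that this can be done for any finite tuple of elements of degrees at most $d$, using $X,Y$ of degrees at most $d$. The case $d=0$ is trivial.

The entries of degree $d$ generate a finitely generated $k[\sigma^{\pm1}]$-submodule of $\operatorname{Ind}(N)_d/\operatorname{Ind}(M)_d$. Since $k[\sigma^{\pm1}]$ is a principal ideal domain, this submodule is the direct sum of a free module and a finite-dimensional one. Lift a basis of the free part, and let $X_d$ be the union of the orbits of the lifts. Let $Y_d$ lift a $k$-basis of the finite-dimensional part.

Each entry of degree $d$, and each $\sigma^{\pm1}y$ with $y\in Y_d$, is now a linear combination of $X_d\cup Y_d$, plus an element of $M_d$, plus a finite sum of products of elements of lower degree. Apply the induction hypothesis to these finitely many factors together with the entries of lower degree. This completes the induction.

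By Fact 5.1 and Lemma 5.2, $X\cup Y$ is a set of free variables over $M$, and $M[X,Y]$ is a substructure of $N$ belonging to $\mathcal K_\sigma$. We may therefore assume $N=M[X,Y]$.

**Step 2: transferring the presentation.** Put $N_i=M_i[X,Y]$. For $u\in N$, choose representatives of its finitely many nonzero homogeneous coefficients, obtaining polynomials $u^{(i)}\in N_i$. This defines a graded algebra homomorphism
$$\iota:N\to\prod_iN_i/\mathcal U,\qquad u\mapsto[u^{(i)}].$$

It is injective on $\operatorname{Ind}$. To see this, let $c\in M_d$, let $z$ be a $k$-linear combination of variables of degree $d$, and suppose $D_{d,r}(\iota(c+z))$. Then $D_{d,r}(c^{(i)}+z)$ holds in $N_i$ for almost all $i$. This forces $z=0$. Retracting to $M_i$ gives $D_{d,r}(c^{(i)})$ there, and hence $D_{d,r}(c)$ in $M$.

The target of $\iota$ is polynomial. So by Lemma 5.2, $\iota$ is injective and preserves and reflects all $D_{d,r}$.

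Extend the automorphism of $M_i$ to an endomorphism $\sigma_i$ of $N_i$ by shifting $X$ and setting $\sigma_i y=(\sigma y)^{(i)}$ for $y\in Y$. Define $\tau_i$ from $\sigma^{-1}$ in the same way. Checking on generators shows that $\iota$ intertwines $\sigma$ with $[\sigma_i]$, and $\sigma^{-1}$ with $[\tau_i]$. Since $Y$ is finite, $\sigma_i$ and $\tau_i$ are mutually inverse for almost all $i$.

Thus, for almost all $i$, the tuple $(b^{(i)},a^{(i)})$ satisfies in $(N_i,\sigma_i)$ every literal of $\varphi$ not involving $\ell$.

**Step 3: extending the functional.** We claim that, for almost all $i$, the functional of $M_i$ extends to a $\sigma_i$-invariant functional on $(N_i)_s$ sending each $b_\nu^{(i)}$ to $\lambda_\nu$.

Suppose not. By linear algebra, for almost all $i$ there are $\mu\in k^m$, $w_i\in(N_i)_s$ and $c_i\in(M_i)_s$ with
$$\sum_\nu\mu_\nu b_\nu^{(i)}=(\sigma_i-1)w_i+c_i,\qquad \ell(c_i)\ne\sum_\nu\mu_\nu\lambda_\nu.\tag{5}$$
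Since $k$ is finite, we may take $\mu$ independent of $i$.

Choose $t\geq1$ so that $b$ and all $\sigma^{\pm1}y$, for $y\in Y$, involve only those $x_{\alpha,j}$ with $|j|<t$. We show that the same holds for $w_i$. Put
$$F_j=M_i[Y,\ x_{\alpha,j'}:j'\le j],\qquad G_j=M_i[Y,\ x_{\alpha,j'}:j'\ge j].$$
By (5), $(\sigma_i-1)w_i\in F_{t-1}\cap G_{1-t}$.

For $j\ge t$ we have $\tau_iF_j\subseteq F_{j-1}$. If $w_i\in F_j$, then $\sigma_iw_i\in F_j$, so $w_i=\tau_i\sigma_iw_i\in F_{j-1}$. Repeating gives $w_i\in F_{t-1}$.

For $j\le-t$ we have $\sigma_iG_j\subseteq G_{j+1}$. If $w_i\in G_j$, then $w_i=\sigma_iw_i-(\sigma_i-1)w_i\in G_{j+1}$. Repeating gives $w_i\in G_{1-t}$.

The $w_i$ therefore involve a fixed finite set of variables. Having degree $s$, they involve a fixed finite set of monomials. Their coefficients define an element $w\in N_s$ with $\iota(w)=[w_i]$. Put $c=[c_i]\in M_s$. By (5) and the injectivity of $\iota$,
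$$\sum_\nu\mu_\nu b_\nu=(\sigma-1)w+c,\qquad\ell(c)\ne\sum_\nu\mu_\nu\lambda_\nu .$$
Applying the $\sigma$-invariant functional of $N$ to the first equation contradicts the second. This proves the claim.

So for almost all $i$, the formula $\varphi(z,a^{(i)})$ has a solution in an extension of $M_i$ in $\mathcal K_\sigma$, and hence in $M_i$. By Łoś's theorem, $\varphi(z,a)$ has a solution in $M$. Thus $M$ is e.c.

For $\mathcal K$, omit $\sigma$ throughout. In Step 1, write $N=M[Z]$, take $X=\varnothing$, and let $Y$ be the finite set of variables occurring in $b$. In Step 3, the term $(\sigma_i-1)w_i$ is absent. ∎

### Proof of Theorem C

Let $T^{(n)}$ be the model companion of $\mathcal K$. It is complete, since any two members of $\mathcal K$ embed in their tensor product, with $\ell$ set to zero on mixed terms.

The formula $\ell(x_0x_1\cdots x_n)=1$ has $\mathrm{IP}_n$. Indeed, take the $a_{j,i}$ and $b_J$ to be free variables of degree one, prescribe $\ell$ on monomials as required, and embed the result in a model of $T^{(n)}$.

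We claim that every e.c. member $(M,\sigma)$ of $\mathcal K_\sigma$ has $M\models T^{(n)}$. Let $(M[Z],\ell')$ be an extension of $M$ in $\mathcal K$. Form $N=M[Z_j:j\in\mathbb Z]$ from copies of $Z=Z_0$, and extend $\sigma$ by shifting the copies. Then
$$N_s=M_s\oplus\bigoplus_{j\in\mathbb Z}\sigma^jI\oplus I',$$
where $I$ is the degree $s$ part of the ideal $(Z)$ of $M[Z]$, and $I'$ is spanned by the terms involving at least two copies of $Z$.

Extend $\ell$ by $\ell'\circ\sigma^{-j}$ on $\sigma^jI$, and by $0$ on $I'$. This makes $N$ an extension of $(M,\sigma)$ in $\mathcal K_\sigma$ containing $(M[Z],\ell')$. So $M$ is existentially closed in $M[Z]$, which proves the claim.

It follows that the model companion of $\mathcal K_\sigma$ is also the model companion of $(T^{(n)})_\sigma$.

Finally, let $T$ be the union of the theories $T^{(n)}$, for $n\ge1$, on disjoint families of sorts. Every formula in such a union is equivalent to a Boolean combination of formulas of the components. Hence $T$ is complete and model complete, and the union of the companions of the $(T^{(n)})_\sigma$ is the model companion of $T_\sigma$. The theory $T$ has $\mathrm{IP}_n$ for every $n$. ∎

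## 6. A remaining question

The strict order property prevents the existence of $TA$ [KS]. Theorems A and C show that instability, the finite cover property and the properties $\mathrm{IP}_n$ do not. We leave open whether the existence of $TA$ forces a complete theory $T$ to be simple.
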